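# Shy Couplings, Periodic Rubber Bands and Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coupling of two reflected Brownian motions is shy if, with positive probability, they stay a positive distance apart forever. Bramson, Burdzy and Kendall conjectured that a bounded Euclidean domain with a shy co-adapted coupling has one given by a rigid motion. We prove that shyness forces symmetry for every bounded domain in $\mathbb R^3$ with connected real-analytic boundary, whatever its topology: some rigid motion preserves the domain and slides an intrinsic geodesic along itself. The conjecture follows for all such domains that are met by no axis or centre of symmetry, and for tubes around analytic knots. The proof compares the curvature and torsion of the paths of a Brownian Lion and a Brownian Man running along the boundary.

## 1. Introduction

This article asks what a shy coupling reveals about the domain that carries it. A co-adapted coupling $(X,Y)$ of reflected Brownian motions in a bounded domain $D$ is *shy* if, for some pair of starting points,
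$$\mathbb P\Big[\inf_{t\ge0}|X_t-Y_t|>0\Big]>0 .$$
The notion is due to Benjamini, Burdzy and Chen (2007). The basic example is $Y=g(X)$, where $g$ is a rigid motion that preserves $D$ and fixes no point of $\overline D$. Here and below, rigid motions may reverse orientation.

Most earlier results exclude shy couplings under a convexity hypothesis. Benjamini, Burdzy and Chen treated strictly convex planar domains, and Kendall (2009) treated a wider class of convex domains. Bramson, Burdzy and Kendall (2013) reduced the question to the Lion and Man game and settled it for CAT(0) domains. In their (2014) paper they extended this to domains whose loops are uniformly well-contractible. They also showed that the Man wins the game when the domain contains a stable rubber band, although some specially constructed domains of this kind still have no shy coupling.

The 2013 paper ends with two conjectures. The first says that contractible domains have no shy coupling. The second says that a domain with a shy coupling has one realized by a rigid motion. Nothing like the second holds for graphs with all degrees at least three (Benjamini, Burdzy and Chen 2007) or for closed manifolds of dimension at least two (Kendall 2009; Pascu and Popescu 2016). These all carry shy couplings, symmetric or not.

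Our main result extracts a rigid motion from a shy coupling. We write $\mathsf d$ for the intrinsic distance in $\overline D$. A *geodesic* is a unit-speed, locally shortest path in $\overline D$.

**Theorem 1.1.** *Let $D\subset\mathbb R^3$ be a bounded domain with connected real-analytic boundary. If $D$ admits a shy co-adapted coupling, then there are a rigid motion $g$ with $g(D)=D$, a number $r>0$ and a geodesic $\gamma:\mathbb R\to\overline D$ such that*
$$g(\gamma(t))=\gamma(t+r),\qquad \mathsf d(\gamma(t),\gamma(t+r))=r\qquad\text{for all }t .$$
*In particular, $g$ is neither the identity nor a reflection in a plane.*

No assumption is made about loops. The domain may be knotted, may have any genus and may contain stable rubber bands.

**Corollary 1.2.** *Let $D\subset\mathbb R^3$ be bounded with connected real-analytic boundary.*

*(a) If $D$ has no nontrivial symmetry other than a single plane reflection, then it has no shy coupling.*

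*(b) Suppose that $\overline D$ meets no axis of rotational symmetry and contains no centre of symmetry of $D$. Then $D$ has a shy coupling if and only if it has a symmetry without fixed points in $\overline D$.*

*(c) The same equivalence holds if $D$ is a tube of constant radius, smaller than the reach, around an embedded analytic closed curve.*

We do not prove either conjecture in full. When an axis or centre of symmetry meets $\overline D$, Theorem 1.1 does not show that $g$ is free of fixed points.

Section 2 describes geodesics and wavefronts near a concave part of the boundary. Section 3 turns a shy coupling into a compact set of positions in which each particle can answer every move of the other.

Section 4 contains the estimate that goes beyond the deterministic game. A particle whose route must bend around the boundary, with curvature $\kappa$, loses a mean distance proportional to $\sqrt\kappa\,t^{3/4}$ in time $t$. So the Man can never be forced to bend more than the Lion, and this produces a geodesic with periodic curvature. A related effect of curvature on the Neumann heat kernel was computed by Hsu (1989).

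In Section 5 we perturb this geodesic to obtain many pairs of boundary geodesics with equal curvature. Letting the Lion leave along a tangent line shows that their torsions also agree, so each pair is congruent. Section 6 assembles these congruences into a symmetry of $D$. Section 7 proves the corollary and lists open problems.

## 2. Geodesics and wavefronts

In this section we collect the geometric tools. From now on, $D$ is a bounded domain in $\mathbb R^3$ with connected real-analytic boundary $\Sigma$.

Let $h$ be the signed distance to $\Sigma$, positive in $D$, and let $\pi$ be the nearest-point projection to $\Sigma$. Both are analytic near $\Sigma$. Put $n=\nabla h$, and let $N$ be a Lipschitz extension of $n|_\Sigma$ to $\overline D$.

A *surface geodesic* is a unit-speed geodesic of the Riemannian surface $\Sigma$. It is *short* if its length is less than the injectivity radius. For $v$ in the unit tangent bundle $T^1\Sigma$, let $\beta_v:\mathbb R\to\Sigma$ be the surface geodesic with initial velocity $v$. Along it, the frame $T=\beta_v'$, $n$, $B=T\times n$ satisfies
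$$T'=-\kappa n,\qquad n'=\kappa T+\tau B,\qquad B'=-\tau n,\tag{2.1}$$
where $\kappa=\nabla^2h(T,T)$. The curvature $\kappa$ and torsion $\tau$ are analytic functions of time, and they determine the curve up to a rigid motion. Since $\Sigma$ contains no line, $\kappa\not\equiv0$. We call $v$ *concave* if $\kappa(0)>0$.

Geodesics in $\overline D$ are $C^1$, and their acceleration at the boundary points out of $D$ (Alexander, Berg and Bishop 1987). On a compact interval, they consist of finitely many straight segments and surface geodesics (Albrecht and Berg 1991). Thus, almost everywhere,
$$\gamma''=-k\,N(\gamma),\tag{2.2}$$
where $k=\kappa\ge0$ on the boundary pieces and $k=0$ elsewhere. Since $k$ is uniformly bounded, every sequence of shortest paths has a $C^1$-convergent subsequence. The total curvature $\Theta(\gamma)=\int k=-\int\langle\gamma'',N(\gamma)\rangle$ is continuous under such convergence.

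If $\nabla^2h(\gamma',\gamma')>0$ along a geodesic near $\Sigma$, then $h\circ\gamma$ is strictly convex on its straight pieces. The times at which $\gamma$ lies in $\Sigma$ then form an interval. In particular:

> **(G)** A geodesic with concave initial velocity $v$ follows $\beta_v$ for a time $c\ge0$ and then follows the tangent line, inside $D$. This holds up to a positive time that is locally uniform in $v$.

The next lemma describes the classical wavefronts that leave and approach an obstacle.

**Lemma 2.1.** *Let $S$ be an analytic function near $w_0\in\Sigma$, with $|\nabla S|=1$ and $\nabla S(w_0)$ concave. Put $\kappa=\nabla^2h(\nabla S,\nabla S)$. The formula*
$$S^\pm\big(w+b\nabla S(w)\big)=S(w)+b,\qquad \pm b\ge0,$$
*defines $C^1$ functions on a neighbourhood of $w_0$ in $\overline D$, with gradient $\nabla S(w)$ at the point shown. Moreover, $S^\pm=A\pm h^{3/2}C$ with $A$ and $C$ analytic, and*
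$$S^\pm=S\circ\pi\pm\tfrac23\sqrt{2\kappa\circ\pi}\;h^{3/2}+O(h^2).\tag{2.3}$$

*Proof.* Let $R(w,b)=w+b\nabla S(w)$. Then $h(R)=b^2a(w,b)$, where $a$ is analytic and $a(w,0)=\kappa(w)/2>0$. Put $\zeta=b\sqrt a$. The map $(w,b)\mapsto(\pi(R),\zeta)$ is an analytic diffeomorphism near $(w_0,0)$. Hence $S(w)+b=\Phi(\pi(R),\zeta)$ with $\Phi$ analytic, and $S^\pm=\Phi(\pi,\pm\sqrt h)$ is well defined.

The identity $\langle\nabla S(w),dR\rangle=d(S+b)$ gives the gradient. It follows that
$$\partial_\zeta\Phi=2\zeta\langle\nabla S(w),n(R)\rangle=2\zeta\,\partial_b(b^2a)=2\sqrt{2\kappa}\,\zeta^2+O(\zeta^3).$$
This proves (2.3). Splitting $\Phi$ into its even and odd parts in $\zeta$ gives $A$ and $C$. ∎

Let $\rho_q$ denote the distance from $q$ within the surface $\Sigma$.

**Lemma 2.2.** *Let a short surface geodesic run from $q$ to $y_0\ne q$, with concave final velocity. The following hold for $y\in\overline D$ near $y_0$.*

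*(a) $\mathsf d(q,y)\le\rho_q^+(y)$.*

*(b) Let $F\subset\overline D$ be closed, with $y_0\notin F$. If no shortest path from $y_0$ to $F$ begins with a straight segment, then $\mathsf d(y,F)\ge\mathsf d(q,F)-\rho_q^-(y)$.*

*Proof.* For (a), write $y=w+b\nabla\rho_q(w)$ with $b\ge0$. Go from $q$ to $w$ in $\Sigma$ and then along the tangent line.

For (b), fix $\varepsilon<\mathsf d(y_0,F)$ so small that paths of length $\varepsilon$ starting near $y_0$ stay in the domain of $\rho_q^-$. If $y$ is close enough to $y_0$, every shortest path from $y$ to $F$ meets $\Sigma$ by time $\varepsilon$. Otherwise a limit of such paths would contradict the hypothesis. Let $w$ be such a contact point. Since $|\nabla\rho_q^-|=1$,
$$\mathsf d(q,F)\le\rho_q(w)+\mathsf d(w,F)=\rho_q^-(w)-\mathsf d(y,w)+\mathsf d(y,F)\le\rho_q^-(y)+\mathsf d(y,F).\qquad∎$$

## 3. From shy couplings to pursuit

We now pass from a coupling to a deterministic set of safe positions. The principle that fast Brownian paths imitate the Lion and Man game comes from Benjamini, Burdzy and Chen (2007) and Bramson, Burdzy and Kendall (2013).

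As in Kendall (2009), a *co-adapted coupling* is a continuous process $(X,Y)$ in $\overline D^2$ in which each component is Markov, with the semigroup $(P_t)$ of reflected Brownian motion, relative to the filtration $(\mathcal F_t)$ of the pair. We take starting points to be deterministic. Assume from now on that $D$ admits a shy coupling.

**Lemma 3.1.** *There is a nonempty compact set $K\subset\overline D^2$ that is disjoint from the diagonal and invariant under exchange of coordinates, with the following property. From each point of $K$ there starts a co-adapted coupling with $(X_t,Y_t)\in K$ almost surely for every $t$.*

*Proof.* Let $\mathcal C$ be the set of laws of co-adapted couplings. It is tight, because the marginals are laws of reflected Brownian motions with starting points in a compact set. It is defined by the identities
$$\mathbb E\big[(f(X_{s+t})-P_tf(X_s))G\big]=0$$
and their analogues for $Y$, where $f$ and $G$ are bounded and continuous and $G$ is $\mathcal F_s$-measurable. So the Feller property makes $\mathcal C$ closed, and hence compact. Countably many identities suffice. Therefore the conditional law of the shifted process $(X_{s+\cdot},Y_{s+\cdot})$, given $\mathcal F_s$, lies in $\mathcal C$ almost surely.

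For some $\varepsilon>0$, the closed event $E=\{|X_t-Y_t|\ge\varepsilon\text{ for all }t\}$ has positive probability under a law in $\mathcal C$. By Lévy's zero-one law, $\mathbb P[E\mid\mathcal F_s]\to1$ on $E$. Thus $\mathcal C$ contains laws giving $E$ probability arbitrarily close to one, and by compactness it contains one giving $E$ probability one.

Let $K$ be the set of starting points of all such laws. It is compact and symmetric. Conditioning on $\mathcal F_t$ shows that $(X_t,Y_t)\in K$ almost surely under each of them. ∎

Write $K_p=\{z:(p,z)\in K\}$.

**Lemma 3.2.** *If $(x,y)\in K$ and $p\in\overline D$, then $\mathsf d(y,K_p)\le\mathsf d(x,p)$.*

*Proof.* We use Varadhan's formula for the Neumann heat kernel: $2t\log p_t(x,x')\to-\mathsf d(x,x')^2$ uniformly on $\overline D^2$ as $t\downarrow0$. This is the theorem of Norris (1997), applied to the double of $\overline D$.

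Let $U$ be a closed neighbourhood of $p$, and put $K_U=\bigcup_{z\in U}K_z$. The coupling of Lemma 3.1 gives $\mathbb P[X_t\in U]\le\mathbb P[Y_t\in K_U]$. Letting $t\downarrow0$ yields $\mathsf d(y,K_U)\le\mathsf d(x,p)$. Now shrink $U$ to $p$ and use the compactness of $K$. ∎

So if the Lion moves from $x$ to $x'$, the Man has a *reply* $y'\in K_{x'}$ with $\mathsf d(y,y')\le\mathsf d(x,x')$. The roles can be exchanged.

Define the Lipschitz function
$$u(p,q)=\min_{(x,y)\in K}\{\mathsf d(x,p)+\mathsf d(q,y)\}=\mathsf d(q,K_p)=\mathsf d(p,K_q).$$
The last two equalities follow from Lemma 3.2. Call $(x,y)\in K$ *tight for* $(p,q)$ if it attains the minimum. The triangle inequality gives the following.

> **(T)** If $(x,y)$ is tight for $(p,q)$, then $\mathsf d(y,K_p)=\mathsf d(x,p)$, and $y$ lies on a shortest path from $q$ to $K_p$. If $x'$ lies on a shortest path from $x$ to $p$ and $y'$ is a reply, then $(x',y')$ is tight and $\mathsf d(q,y')=\mathsf d(q,y)+\mathsf d(x,x')$. The same holds with the roles exchanged.

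## 4. The cost of bending

The main result of this section is Theorem 4.3, which produces a geodesic with periodic curvature. It rests on the following comparison, the last probabilistic step in the paper.

**Proposition 4.1.** *Let $(x_0,y_0)$ be tight for $(p,q)$, with $x_0\ne p$ and $y_0\ne q$. Suppose that a shortest path from $q$ to $y_0$ is a short surface geodesic, with curvature $\kappa_y>0$ at $y_0$. Suppose also that no shortest path from $y_0$ to $K_p$ begins with a straight segment.*

*(a) The segment $[x_0,p]$ is not contained in $D$.*

*(b) If a shortest path from $x_0$ to $p$ is a short surface geodesic, with curvature $\kappa_x>0$ at $x_0$, then $\kappa_x\ge\kappa_y$.*

*Proof.* Start the coupling of Lemma 3.1 at $(x_0,y_0)$. By Lemma 3.2 and (T),
$$\mathbb E[\mathsf d(Y_t,K_p)]-\mathsf d(y_0,K_p)\ \le\ \mathbb E[\mathsf d(X_t,p)]-\mathsf d(x_0,p).\tag{4.1}$$
Each process leaves a fixed neighbourhood of its starting point before time $t$ with probability $o(t)$. We may therefore work in such neighbourhoods.

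By Itô's formula, $h(Y)$ is the Skorokhod reflection of a one-dimensional Brownian motion with bounded drift, started at $0$. The Skorokhod map is Lipschitz, so $h(Y_t)$ is within $O(t)$ of a variable distributed as $\sqrt t\,|Z|$, with $Z$ standard normal. The smooth function $\rho_q\circ\pi$ has zero normal derivative, so its expectation changes by $O(t)$.

Lemma 2.2(b) gives $\mathsf d(y,K_p)\ge u(p,q)-\rho_q^-(y)$ near $y_0$, with equality at $y_0$. By (2.3), the left side of (4.1) is therefore at least
$$c_0\sqrt{\kappa_y}\;t^{3/4}+o(t^{3/4}),\qquad c_0=\tfrac{2\sqrt2}{3}\,\mathbb E|Z|^{3/2}.$$

If $[x_0,p]\subset D$, then $\mathsf d(x,p)=|x-p|$ is smooth near the interior point $x_0$. The right side of (4.1) is then $O(t)$, which is a contradiction.

In case (b), Lemma 2.2(a) gives $\mathsf d(x,p)\le\rho_p^+(x)$ near $x_0$, with equality at $x_0$. The same calculation bounds the right side of (4.1) by $c_0\sqrt{\kappa_x}\,t^{3/4}+o(t^{3/4})$. ∎

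Let $r=\min_K\mathsf d>0$. Let $\mathcal T$ be the set of shortest paths $\sigma:[0,r]\to\overline D$ with $(\sigma(0),\sigma(r))\in K$. This set is nonempty, compact and closed under reversal.

For $\sigma\in\mathcal T$ and $0<b<r$, a *$b$-step* is an extension of $\sigma$ to $[0,r+b]$ whose last portion of length $r$ belongs to $\mathcal T$. The definition of $r$ and the triangle inequality give $u(\sigma(b),\sigma(r))=b$. Hence the $b$-steps are exactly the continuations of $\sigma$ by shortest paths from $\sigma(r)$ to $K_{\sigma(b)}$. In particular, steps exist and are geodesics. A $b$-step followed by a $b'$-step is a $(b+b')$-step, provided $b+b'<r$.

**Lemma 4.2.** *For each $\sigma\in\mathcal T$ and $\varepsilon>0$, there is a $b$-step with $b<\varepsilon$ and*
$$\int_r^{r+b}k\le\int_0^bk+\varepsilon b .$$

*Proof.* Let $v=\sigma'(r)$. If $\sigma(r)\in\Sigma$, then $v$ is tangent to $\Sigma$, because steps are $C^1$. If $\sigma(r)\in D$, or if $v$ is not concave, then $k\le\varepsilon$ on $[r,r+b]$ for all small $b$, and we are done.

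So let $v$ be concave, and put $\eta=\beta_v$. Fix $b<\varepsilon$ small enough for (G) to apply and for surface geodesics of length $b$ to be short.

Suppose first that there are arbitrarily short steps that leave $\eta$. Prolong one of them to a $b$-step. By (G), it stays straight after leaving $\eta$, so $\int_r^{r+b}k$ can be made less than $\varepsilon b$.

Otherwise, after decreasing $b$, every step of duration at most $b$ follows $\eta$. Let $0<t<t'\le b$. The pair $(\sigma(t),\eta(t))$ lies in $K$ and is tight for $(\sigma(t'),\sigma(r))$. Any shortest path from $\eta(t)$ to $K_{\sigma(t')}$ completes a $t'$-step, so it is an arc of $\eta$. Proposition 4.1 therefore applies.

Part (a), with $t'$ close to $t$, shows that $\sigma(t)\notin D$. Hence $\sigma|_{[0,b]}$ is a surface geodesic. Its curvature is positive off a finite set, and part (b) gives $k(t)\ge k(r+t)$ there. ∎

**Theorem 4.3.** *Let $\Theta_0=\min_{\mathcal T}\Theta$. There is a geodesic $\gamma:\mathbb R\to\overline D$ such that every portion $\gamma_t=\gamma(t+\cdot)|_{[0,r]}$ belongs to $\mathcal T$ and has total curvature $\Theta_0$. Consequently $k(t+r)=k(t)$ for almost all $t$.*

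*Proof.* We use the standard construction of viable trajectories. Fix $\varepsilon<r/2$. Call $a\ge0$ *attainable* if there is a geodesic $\gamma$ on $[0,r+a]$ for which the set
$$\{t\in[0,a]:\gamma_t\in\mathcal T,\ \Theta(\gamma_t)\le\Theta_0+\varepsilon t\}$$
contains $0$ and $a$ and has no gap longer than $\varepsilon$.

Zero is attainable. The attainable set is closed, by compactness of $\mathcal T$ and continuity of $\Theta$. It has no largest element, by Lemma 4.2. So it is unbounded.

Letting $\varepsilon\to0$ along a diagonal subsequence gives a geodesic on $[0,\infty)$ with $\gamma_t\in\mathcal T$ and $\Theta(\gamma_t)=\Theta_0$ for every $t$. A limit of its time shifts is defined on $\mathbb R$. Differentiating $\int_t^{t+r}k=\Theta_0$ gives the last assertion. ∎

## 5. Congruent geodesics

In this section we perturb $\gamma$ to obtain pairs of surface geodesics indexed by an open subset of $\Sigma^2$. The main result, Theorem 5.4, says that the two members of each pair are congruent.

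The geodesic $\gamma$ is bounded, so it is not straight. By periodicity of $k$, we may shift time so that $\gamma$ is a surface geodesic with $\kappa>0$ near each of the times $0$ and $r$.

Choose $\ell\in(0,r)$ so small that this remains true on $[0,\ell]$ and $[r,r+\ell]$. We also require that surface geodesics of length $2\ell$ are short, and that (G) applies up to time $\ell$ for the velocities $\gamma'(r)$ and $-\gamma'(\ell)$. Put $p_0=\gamma(\ell)$ and $q_0=\gamma(r)$, so that $u(p_0,q_0)=\ell$.

**Lemma 5.1.** *Let $(p,q)\in\Sigma^2$ be close enough to $(p_0,q_0)$. Put $L=u(p,q)$ and $I=(L/4,3L/4)$. There are surface geodesics $\xi,\eta$, with $\xi(L)=p$ and $\eta(0)=q$, such that the following hold for $t\in I$.*

*(a) The pair $(\xi(t),\eta(t))$ is tight for $(p,q)$, and $\xi|_{[t,L]}$ and $\eta|_{[0,t]}$ are shortest paths.*

*(b) No shortest path from $\eta(t)$ to $K_p$, or from $\xi(t)$ to $K_q$, begins with a straight segment.*

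*(c) The curvatures of $\xi$ and $\eta$ at time $t$ are equal and positive.*

*Moreover, $(\xi'(0),\eta'(0))\to(\gamma'(0),\gamma'(r))$ as $(p,q)\to(p_0,q_0)$.*

We call such a pair $(\xi,\eta)$ a *run* for $(p,q)$.

*Proof.* A shortest path from $q_0$ to $K_{p_0}$ is an $\ell$-step from $\gamma_0$. By (G), it follows $\gamma$ and may then leave along a tangent. Leaving would produce an element of $\mathcal T$ with total curvature less than $\Theta_0$. So the only such path is $\gamma|_{[r,r+\ell]}$. In the same way, the only shortest path from $p_0$ to $K_{q_0}$ is the reversal of $\gamma|_{[0,\ell]}$.

By compactness, for $(p,q)$ near $(p_0,q_0)$ every shortest path from $q$ to $K_p$ is $C^1$-close to $\gamma|_{[r,r+\ell]}$. Along such a path $\nabla^2h$ is positive on the velocity, so its contact times form an interval containing $0$. The path cannot be straight on $[3L/4,L]$, since the limiting arc is curved. Hence it is a surface geodesic with positive curvature up to time $3L/4$. The same holds for every shortest path from $p$ to $K_q$.

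Let $z\in K_p$ be nearest to $q$, so that $(p,z)$ is tight. Move the second player from $z$ to the midpoint $y$ of a shortest path to $q$, and let $x$ be a reply. By (T), the pair $(x,y)$ is tight. The point $y$ is the midpoint of a shortest path from $q$ to $K_p$, and $x$ is the midpoint of one from $p$ to $K_q$. Let $\eta$ and $\xi(L-\cdot)$ be the surface geodesics with which these two paths begin.

For $t\in[L/2,3L/4)$, move the Lion from $x$ to $\xi(t)$. By (T), the reply lies at distance $t$ along a shortest path from $q$ to $K_p$ that begins with $\eta|_{[0,L/2]}$. So the reply is $\eta(t)$. Exchanging roles covers $t\in(L/4,L/2]$. This proves (a).

Any shortest path from $\eta(t)$ to $K_p$ prolongs $\eta|_{[0,t]}$ to a shortest path from $q$ to $K_p$, so it begins with an arc of $\eta$. With the symmetric statement, this proves (b). Proposition 4.1(b), applied once in each direction, gives (c). The final assertion follows from the $C^1$ convergence. ∎

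Fix a run and a time $t\in I$. Put $S_\xi=L-\rho_p$ and $S_\eta=\rho_q$. The curves $\xi,\eta$ are integral curves of the gradients of these functions, and $S_\xi(\xi(t))=S_\eta(\eta(t))=t$. Note that $S_\xi^\pm=L-\rho_p^\mp$.

Lemmas 2.2 and 3.2 give, for $(x,y)\in K$ near $(\xi(t),\eta(t))$,
$$L-S_\eta^-(y)\le\mathsf d(y,K_p)\le\mathsf d(x,p)\le L-S_\xi^-(x),\tag{5.1}$$
$$S_\xi^+(x)\le\mathsf d(x,K_q)\le\mathsf d(y,q)\le S_\eta^+(y).\tag{5.2}$$
The first inequality in (5.2) holds for all $x\in\overline D$ near $\xi(t)$.

The next lemma says that when the Lion leaves along a tangent, the Man can leave at the same moment.

**Lemma 5.2.** *For all sufficiently small real $b$,*
$$\big(\xi(t)+b\xi'(t),\ \eta(t)+b\eta'(t)\big)\in K .$$

*Proof.* By exchanging roles and reversing time, we may assume $b>0$. Write $x_s=\xi(t)+s\xi'(t)$ and $p'=x_b$. By (5.2),
$$u(p',q)=\mathsf d(p',K_q)\ge S_\xi^+(p')=t+b .$$
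So $(\xi(t),\eta(t))$ is tight for $(p',q)$.

Every shortest path from $\eta(t)$ to $K_{p'}$ therefore has length $b$ and prolongs $\eta|_{[0,t]}$ as a geodesic. By (G), it follows $\eta$ for a time $c\in[0,b]$ and then the tangent line. By compactness there is such a path with the least possible $c$. We must show that this $c$ is zero.

Suppose that $c>0$, and take $0<s<c$. Move the Lion to $x_s$. By (T), the reply lies at distance $s$ along a shortest path from $\eta(t)$ to $K_{p'}$, so it is $\eta(t+s)$. The pair $(x_s,\eta(t+s))$ is tight for $(p',q)$. Every shortest path from $\eta(t+s)$ to $K_{p'}$ follows $\eta$ until time $t+c$. But $[x_s,p']\subset D$, which contradicts Proposition 4.1(a). ∎

We now evaluate each wavefront on the tangent rays belonging to the other one. The torsion first appears at fifth order.

**Lemma 5.3.** *As $b\to0$ with $\pm b>0$,*
$$S_\eta^\mp\big(\eta(t)+b\eta'(t)\big)-S_\xi^\mp\big(\xi(t)+b\xi'(t)\big)=\tfrac25\,\kappa(t)^2\big(\tau_\eta(t)^2-\tau_\xi(t)^2\big)b^5+O(b^6).$$

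*Proof.* Let $\beta$ be either curve, and let $S$ be the corresponding function. Shift time and subtract a constant so that $t=0$ and $S(\beta(s))=s$. Put $z=\beta(0)+bT(0)$ and
$$\Lambda(s)=s+\langle z-\beta(s),T(s)\rangle .$$
With $e(s',s)=\tfrac12|T(s)-T(s')|^2$, we have
$$\Lambda(s)-b=\int_0^se(s',s)\,ds'-b\,e(0,s).\tag{5.3}$$
Hence $\Lambda(b\theta)-b=b^3\mathcal L(\theta,b)$, where $\mathcal L$ is analytic and
$$\mathcal L(\theta,0)=\kappa(0)^2\big(\theta^3/6-\theta^2/2\big).$$
This has a nondegenerate critical point at $\theta=2$. So $\Lambda$ has a critical point $s_*=2b+O(b^2)$.

We first show that
$$S^\mp(z)=\Lambda(s_*)+O(b^6).\tag{5.4}$$
Since $\Lambda'(s)=-\kappa(s)\langle z-\beta(s),n(s)\rangle$, we can write
$$z=z_*+\epsilon B(s_*),\qquad z_*=\beta(s_*)+b_*T(s_*).$$
Here $b_*=\Lambda(s_*)-s_*=-b+O(b^2)$. Also $\epsilon=O(b^3)$, because $\langle T(s'),B(s_*)\rangle=O(|s'-s_*|^2)$ by (2.1).

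The numbers $b_*$ and $b$ have opposite signs. So Lemma 2.1 gives $S^\mp(z_*)=\Lambda(s_*)$ and $\nabla S^\mp(z_*)=T(s_*)$, which is orthogonal to $B(s_*)$. On the segment $[z_*,z]$, the function $h$ is comparable to $b^2$, and its derivative along the segment is $O(b)$. The second derivative of $S^\mp=A\mp h^{3/2}C$ along the segment is therefore bounded. Taylor's formula gives (5.4).

It remains to compare the two critical values. Expanding about the midpoint $m$ of $s'$ and $s$ gives
$$e(s',s)=\tfrac12|T'(m)|^2(s-s')^2+\tfrac1{24}\langle T'(m),T'''(m)\rangle(s-s')^4+O(|s-s'|^6).$$
By (2.1), $|T'|^2=\kappa^2$ and $\langle T',T'''\rangle=\kappa\kappa''-\kappa^4-\kappa^2\tau^2$. The two curves have the same curvature function. Put $\Delta=\kappa(0)^2(\tau_\eta(0)^2-\tau_\xi(0)^2)$. Then, for $s,s'=O(b)$,
$$e_\eta(s',s)-e_\xi(s',s)=-\tfrac1{24}\Delta\,(s-s')^4+O(b^5).$$
Substituting in (5.3) gives
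$$\mathcal L_\eta-\mathcal L_\xi=\tfrac1{24}\Delta\,\big(\theta^4-\theta^5/5\big)\,b^2+O(b^3).$$
The critical values near $\theta=2$ thus differ by $\tfrac25\Delta b^2+O(b^3)$. Together with (5.4), this proves the lemma. ∎

**Theorem 5.4.** *For every run, $\kappa_\eta=\kappa_\xi$ and $\tau_\eta=\pm\tau_\xi$ on $\mathbb R$, with a constant sign.*

*Proof.* Apply (5.1) for $b>0$, and (5.2) for $b<0$, to the point of $K$ supplied by Lemma 5.2. The difference in Lemma 5.3 is then nonnegative for both signs of $b$. Since $b^5$ is odd, $\tau_\eta^2=\tau_\xi^2$ on $I$. The curvatures agree on $I$ by Lemma 5.1. Analyticity completes the proof. ∎

## 6. From congruent geodesics to a symmetry

This section completes the proof of Theorem 1.1. Each run gives a rigid motion carrying one curve onto another, and we show that one such motion serves for a whole family of curves. Planar curves need a separate argument, which we give first. Note that $\Sigma$ is not a round sphere, since it has a concave direction.

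Call a surface geodesic *planar* if $\tau\equiv0$. It is then a line of curvature, and it lies in a plane $\Pi$ that meets $\Sigma$ orthogonally along it. By transversality and compactness, it is a simple closed curve $\Gamma$ and a component of $\Sigma\cap\Pi$. Let $\Omega\subset\Pi$ be the open disc that it bounds.

Let $\mathcal M$ be the set of planar geodesics $\Gamma=\Gamma_0$ that belong to an analytic family $\Gamma_s$ of planar geodesics whose Jacobi field at $s=0$ is not everywhere tangent to $\Gamma$. Such families sweep out the classical Monge surfaces; see Brander and Gravesen (2018).

**Lemma 6.1.**

*(a) The unit tangent vectors of the curves in $\mathcal M$ form a closed subset of $T^1\Sigma$.*

*(b) If $\Gamma\in\mathcal M$, then $\Omega\subset D$.*

*(c) If $\Gamma\in\mathcal M$, no geodesic defined on all of $\mathbb R$ is tangent to $\Pi$ at a point of $\overline\Omega$.*

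*Proof.* (a) Locally, the trace-free part of the second fundamental form is given by two analytic functions, not both identically zero. After their common factor is removed, they have at most an isolated common zero. So, away from isolated points, the two principal line fields extend analytically across the umbilics.

Let $\Gamma^j\in\mathcal M$ converge to $\Gamma$. Take a small disc in $\Sigma$ that is centred on $\Gamma$ and carries these two line fields. For large $j$, the family through $\Gamma^j$ sweeps out an open subset of the disc by geodesic lines of curvature. One of the line fields therefore has geodesic leaves on an open set, and hence throughout the disc.

These leaves are planar geodesics. By continuity they include $\Gamma^j$, and, after passing to a subsequence with the same line field, they include $\Gamma$. Thus $\Gamma\in\mathcal M$.

(b) Let $\Gamma_s\subset\Pi_s$ be a family as above. The normal velocity of $\Pi_s$ at $s=0$ is an affine function $\lambda$ on $\Pi_0$. Its restriction to $\Gamma_0$ is the normal part of the Jacobi field, so $\lambda\not\equiv0$.

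Suppose first that, for some family, $\lambda$ changes sign on $\Gamma_0$. The umbilic set has dimension at most one. After a small change of base parameter, we may therefore assume that $\Gamma_0$ contains only finitely many umbilics.

For small $s\ne0$, the curve $\Gamma_s$ has points on both sides of $\Pi_0$. It meets $\Gamma_0$ at a small nonzero angle, and hence at an umbilic. So infinitely many planar geodesics pass through one point. By analyticity, all surface geodesics through that point are planar. They cover $\Sigma$, so rotations about the normal line at that point preserve $\Sigma$.

Thus $\Sigma$ is a surface of revolution meeting its axis. Its parallels cannot be geodesics on an open set, so $\mathcal M$ consists of meridians. For these, (b) is clear.

Otherwise $\lambda$ never changes sign on $\Gamma_0$, so it has no zero in the disc $\Omega_0$. The discs $\Omega_s$ then cover a neighbourhood in $\mathbb R^3$ of each point of $\Omega_0$. Let $W$ be the union of the closed discs $\overline\Omega$ over $\Gamma\in\mathcal M$. It is compact by (a), and every point of $W\setminus\Sigma$ is interior to $W$.

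Since $\Sigma$ is connected, $\mathbb R^3\setminus\overline D$ is connected. It is also unbounded, so it misses $W$. Hence each $\Omega$ lies in the interior of $\overline D$, which is $D$.

(c) Suppose there were such a geodesic, and let $z(t)$ be its signed distance from $\Pi$. By (b), points of $\Sigma$ near $\overline\Omega$ are near $\Gamma$. At such points, the component of $n$ orthogonal to $\Pi$ is bounded by a constant times the distance from $\Pi$. So (2.2) gives $|z''|\le C|z|$ while the geodesic is near $\overline\Omega$.

By Gronwall's inequality the geodesic stays in $\Pi$, and hence in $\overline\Omega$, for all time. But $\overline\Omega$ is CAT(0) in its intrinsic metric (Bishop 2008). Its local geodesics are therefore shortest paths (Bridson and Haefliger 1999, II.1.4). This contradicts its finite diameter. ∎

**Lemma 6.2.** *Let $\beta$ be a surface geodesic with $\tau\not\equiv0$. The Euclidean Killing fields $V$ that are orthogonal to both $T$ and $n$ along $\beta$ form a space of dimension at most one.*

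*Proof.* Write $V\circ\beta=fB$, and let $\mathsf A$ be the antisymmetric linear part of $V$. By (2.1), $\mathsf AT=f'B-f\tau n$. Differentiate and take the inner product with $n$. Since $\langle\mathsf An,n\rangle=0$, we obtain
$$2f'\tau+f\tau'=0 .$$
On an interval where $\tau\ne0$, this equation has a one-dimensional space of solutions. A Killing field that vanishes on a curved arc is zero. ∎

**Proposition 6.3.** *Every neighbourhood $\mathcal N$ of $(\gamma'(0),\gamma'(r))$ in $T^1\Sigma\times T^1\Sigma$ contains a pair $(v,w)$ such that either a symmetry of $D$ takes $v$ to $w$, or one of $\beta_v,\beta_w$ belongs to $\mathcal M$.*

*Proof.* We may take $\mathcal N$ open. Let $Z^\pm\subset\mathcal N$ be the analytic set of pairs with $\kappa_w=\kappa_v$ and $\tau_w=\pm\tau_v$ as functions of time. Let $g^\pm(v,w)$ be the rigid motion taking the base point and frame $(T,n,B)$ of $v$ to the base point and frame $(T,n,\pm B)$ of $w$. It depends analytically on $(v,w)$. On $Z^\pm$, it carries $\beta_v$ to $\beta_w$ together with their normals.

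By stratification (see Bierstone and Milman 1988), $Z^\pm$ is a countable union of analytic submanifolds $M$ with two properties:

- The map $g^\pm$ has constant rank on $M$.
- The condition $\tau_v\equiv0$ holds either everywhere or nowhere on $M$.

A tangent vector $\dot v$ to $T^1\Sigma$ gives a Jacobi field $J_v$ along $\beta_v$. Write $\alpha(\dot v)=\langle J_v,\beta_v'\rangle$, which is constant in time.

*Step 1. There are a stratum $M$ and a point of $M$ at which the subspace*
$$E=\{(\dot v,\dot w)\in TM:\ \alpha(\dot v)=\alpha(\dot w)\}$$
*has dimension at least three.*

By Lemma 5.1 and Theorem 5.4, every $(p,q)$ near $(p_0,q_0)$ has a run whose initial velocities lie in some stratum. So one stratum $M$ serves for a set of pairs $(p,q)$ of positive outer measure. This set lies in the image of
$$\Psi:M\times\mathbb R\to\Sigma^2,\qquad \Psi(v,w,L)=(\beta_v(L),\beta_w(0)).$$
Hence $\dim M\ge3$. If $\dim M\ge4$, the claim is immediate, since $E$ has codimension at most one.

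Let $\dim M=3$. By Sard's theorem, some smooth local inverse $(p,q)\mapsto(v,w,L)$ of $\Psi$ gives a run, with $L=u(p,q)$, on a set of positive outer measure. At almost every point of this set, the Lipschitz function $u$ is differentiable and $du=dL$. Fix such a point, and put $x=\beta_v(L/2)$ and $y=\beta_w(L/2)$.

For nearby $(p',q')$ we have $u(p',q')\le\rho_x(p')+\rho_y(q')$, with equality at $(p,q)$. Therefore
$$du=\langle\beta_v'(L),dp\rangle-\langle\beta_w'(0),dq\rangle=\alpha(dv)+dL-\alpha(dw).$$
Thus $\alpha(dv)=\alpha(dw)$ on the whole tangent space of $M$, which proves the claim.

*Step 2. The planar case.*

Suppose that $\tau_v\equiv0$ on $M$. As $\dim M\ge3$, one of the two projections $M\to T^1\Sigma$ has rank at least two at the chosen point. Its image then contains a curve that is not tangent to the geodesic flow. So $\beta_v$ or $\beta_w$ belongs to $\mathcal M$.

*Step 3. The nonplanar case.*

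Suppose that $\tau_v\not\equiv0$ on $M$, and write $g=g^\pm$. Each $(\dot v,\dot w)\in E$ determines a Killing field $V=g^{-1}\dot g$. Differentiating $g\circ\beta_v=\beta_w$ gives
$$g_*\big(J_v+V\circ\beta_v\big)=J_w ,$$
where $g_*$ is the linear part of $g$. Both Jacobi fields are tangent to $\Sigma$, so $\langle V,n\rangle=0$ along $\beta_v$. Also $\langle V,T\rangle=\alpha(\dot w)-\alpha(\dot v)=0$. By Lemma 6.2, the kernel of $dg$ on $E$ has dimension at least two.

On this kernel $J_w=g_*J_v$, so the projection to $\dot v$ is injective. The kernel therefore contains a vector whose field $J_v$ is not everywhere tangent to $\beta_v$. Since $g$ has constant rank on $M$, this vector is tangent to a curve $(v(s),w(s))$ in $M$ along which $g$ is constant.

The map $(s,t)\mapsto\beta_{v(s)}(t)$ is an immersion at some point, so its image contains an open subset of $\Sigma$. The single motion $g$ maps this subset into $\Sigma$. Two connected closed analytic surfaces that share an open set coincide. Hence $g(\Sigma)=\Sigma$, and so $g(D)=D$. ∎

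*Proof of Theorem 1.1.* By Lemma 6.1(c), neither $\gamma'(0)$ nor $\gamma'(r)$ is a tangent vector of a curve in $\mathcal M$. By Lemma 6.1(a), the second alternative of Proposition 6.3 therefore fails for all small $\mathcal N$. The symmetry group of $D$ is compact. Shrinking $\mathcal N$ gives a symmetry $g$ that takes $\gamma(0)$ to $\gamma(r)$ and $\gamma'(0)$ to $\gamma'(r)$.

By (2.2) and Theorem 4.3, both $g\circ\gamma$ and $\gamma(\cdot+r)$ solve the equation
$$x''=-k(t)N(x).$$
They have the same initial data, and $N$ is Lipschitz, so they coincide. Since $\gamma_t\in\mathcal T$, we have $\mathsf d(\gamma(t),\gamma(t+r))=r$.

In particular, $g$ fixes no point of $\gamma$. If $g$ were a plane reflection, then $\gamma$ would meet the mirror between times $0$ and $r$, and $g$ would fix that point. ∎

## 7. Consequences and open problems

*Proof of Corollary 1.2.* Part (a) is contained in Theorem 1.1. In (b) and (c), a symmetry without fixed points gives a shy coupling. For the converse, take $g$ and $\gamma$ from Theorem 1.1, and suppose that $g$ fixes a point $z\in\overline D$.

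(b) The motion $g$ is not the identity or a plane reflection. So it is a rotation about an axis through $z$, or a rotary reflection centred at $z$. A rotary reflection is either the point reflection in $z$, or has as its square a nontrivial rotation about an axis through $z$. Each case contradicts the hypothesis.

(c) The meridian circles of the tube belong to $\mathcal M$. By Lemma 6.1(c), $\gamma$ is transverse to the meridian discs, so its projection to the core curve is strictly monotone.

The motion $g$ preserves the core, which is the set of points of $D$ farthest from $\Sigma$. It preserves the orientation of the core, because $g\circ\gamma=\gamma(\cdot+r)$. It also fixes the projection of $z$, so it fixes the core pointwise. Thus $\gamma(0)$ and $\gamma(r)$ lie in one meridian disc. The shortest path $\gamma|_{[0,r]}$ is then a chord of that disc, which contradicts transversality. ∎

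**Example 7.1.** A contractible analytic domain in $\mathbb R^3$ has connected boundary. By the proof of Corollary 1.2(b), it can carry a shy coupling only if it has a rotational or central symmetry. This applies even when the domain contains a stable rubber band, in which case the Man wins the deterministic game.

**Example 7.2.** Brownian motion on a closed curve always has a shy coupling, obtained by shifting arc length. By Corollary 1.2(c), a tube around an analytic closed curve in $\mathbb R^3$ has one only if some nontrivial shift is induced by a rigid motion of space. This is so however thin the tube is.

Three problems remain.

1. Decide whether an analytic domain in $\mathbb R^3$ with connected boundary can carry a shy coupling when each of its symmetries has a fixed point in $\overline D$.
2. Find the analogue of Theorem 1.1 for smooth or disconnected boundaries.
3. Treat dimensions $d\ge4$, where curvature and torsion no longer determine a curve.

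## References

Albrecht, F. and Berg, I. D. (1991). Geodesics in Euclidean space with analytic obstacle. *Proc. Amer. Math. Soc.* 113, 201–207.

Alexander, S. B., Berg, I. D. and Bishop, R. L. (1987). The Riemannian obstacle problem. *Illinois J. Math.* 31, 167–184.

Benjamini, I., Burdzy, K. and Chen, Z.-Q. (2007). Shy couplings. *Probab. Theory Related Fields* 137, 345–377.

Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. *Publ. Math. IHÉS* 67, 5–42.

Bishop, R. L. (2008). The intrinsic geometry of a Jordan domain. *Int. Electron. J. Geom.* 1, 33–39.

Bramson, M., Burdzy, K. and Kendall, W. S. (2013). Shy couplings, CAT(0) spaces, and the lion and man. *Ann. Probab.* 41, 744–784.

Bramson, M., Burdzy, K. and Kendall, W. S. (2014). Rubber bands, pursuit games and shy couplings. *Proc. London Math. Soc.* 109, 121–160. arXiv:1207.0597.

Brander, D. and Gravesen, J. (2018). Monge surfaces and planar geodesic foliations. *J. Geom.* 109.

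Bridson, M. R. and Haefliger, A. (1999). *Metric Spaces of Non-Positive Curvature*. Springer.

Hsu, P. (1989). Short-time asymptotics of the heat kernel on a concave boundary. *SIAM J. Math. Anal.* 20, 1109–1127.

Kendall, W. S. (2009). Brownian couplings, convexity, and shy-ness. *Electron. Commun. Probab.* 14, 66–80.

Norris, J. R. (1997). Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds. *Acta Math.* 179, 79–103.

Pascu, M. N. and Popescu, I. (2016). Shy and fixed-distance couplings of Brownian motions on manifolds. *Stochastic Process. Appl.* 126. arXiv:1210.7217.
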